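# A short proof of L¹-smoothing for non-local ground state transformed semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baraniewicz and Kaleta proved a Talagrand-type improvement of Markov's inequality for ground state transforms of non-local Schrödinger semigroups. We derive their theorem, in a stronger integrated form, from one pointwise inequality. The proof takes half a page and uses the same inputs as theirs. We then give a short direct proof of those inputs, so that no earlier ground state or heat kernel estimate is needed. This also yields the sharp threshold for the constant in the exponent when the potential is asymptotic to its radial profile.

## 1. Setting and results

We work in the setting of [BK]. Let $X$ be a symmetric Lévy process in $\mathbb R^d$, started at $0$, with generator $L$, semigroup $P_t$ and densities $p_t$. Its Lévy measure $\nu(x)\,dx$ is infinite, and a Gaussian part is allowed. Let $V$ be locally bounded, with $V(x)\to\infty$ as $|x|\to\infty$.

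**Assumption (A).** There are continuous functions $f:(0,\infty)\to(0,\infty)$, strictly decreasing, and $g:[0,\infty)\to(0,\infty)$, strictly increasing, such that
$$C_1^{-1}f(|x|)\le\nu(x)\le C_1f(|x|)\quad(x\ne0),\qquad C_2^{-1}g(|x|)\le V(x)\le C_2g(|x|)\quad(|x|\ge R_0).$$
Moreover:

- **(A1)** $\int_{|y|>1,\,|x-y|>1}f(|x-y|)f(|y|)\,dy\le C_3f(|x|)$ for $|x|\ge1$.
- **(A2)** The function $p_t(x)$ is jointly continuous. For each $t_b>0$ there are $C_4,C_5$ with $p_t(x)\le C_4\big([e^{C_5t}f(|x|)]\wedge1\big)$ for $t\ge t_b$. Also, $p_t(x)$ is bounded on $\{t\le t_b,\ r\le|x|\le2\}$ for each $r\in(0,1]$.
- **(A3)** $g(r+1)\le C_6g(r)$ for $r\ge R_0$.

**Assumption (B).** The ratio $g(r)/|\log f(r)|$ is eventually decreasing and tends to $0$.

Let $H=-L+V$, and let $U_t=e^{-tH}$ have kernel $u_t$. Let $\lambda_0$ be the lowest eigenvalue of $H$, with positive $L^2$-normalized eigenfunction $\varphi_0$. Put
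$$\mu(dx)=\varphi_0(x)^2dx,\qquad q_t(x,y)=\frac{e^{\lambda_0t}u_t(x,y)}{\varphi_0(x)\varphi_0(y)},\qquad Q_th(x)=\int q_t(x,y)h(y)\,\mu(dy).$$

Note that $f(0+)=\infty$, $f(\infty)=0$ and $g(\infty)=\infty$. Set $F=f\wedge1$, with $F(0)=1$. We regard functions of $r$ as radial functions on $\mathbb R^d$.

Fix $t>0$ throughout. Constants in $\lesssim$ may depend on $L,V,f,g$ and on fixed parameters such as $t,K,\kappa$. They never depend on $h$ or on points of $\mathbb R^d$.

### The known result

The proof in [BK] starts from three published estimates:
$$F\in L^1(dx),\qquad F*F\lesssim F,\qquad F(z)F(z-y)\lesssim F(y), \tag{1}$$
$$\varphi_0\asymp F/g, \tag{2}$$
$$q_t(x,y)\lesssim1+\frac1{F(x)F(y)}\int_{\mathbb R^d}F(x-z)F(z-y)\,e^{-Ktg(z)}\,dz. \tag{3}$$
Here (1) is an elementary reformulation of (A1) [KS, Lemma 3.1], and (2) is due to Kaleta and Lőrinczi [KL, Corollary 2.2].

Call $K>0$ *admissible* if (3) holds. The heat kernel estimates of Kaleta and Schilling [KS, Theorem 1.1] show that $K=(4C_2C_6^2)^{-1}$ is admissible. The bound in [KS] and [BK] has a smaller domain of integration than (3), so every $K$ for which it holds is admissible.

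For $K,\kappa>0$ define the increasing functions
$$w(r)=g(r)^2e^{Ktg(r)},\qquad \alpha(u)=(f^2)^{-1}(\kappa/u)\quad(u\ge\kappa).$$
The main theorem of Baraniewicz and Kaleta [BK, Theorem 1.1] states the following. Under (A) and (B), with $K$ from the heat kernel bound and a particular $\kappa=\kappa(t)$,
$$\mu\big(|Q_th|>u\big)\le\frac{C}{u\,w(\alpha(u))}\qquad\text{whenever }\|h\|_{L^1(\mu)}=1\text{ and }u\ge\kappa. \tag{4}$$
This is a non-local analogue of Talagrand's convolution conjecture [T]. The Gaussian version of that conjecture was proved by Lehec [L], following [BBBOW] and [EL].

The only earlier proof of (4) that I know is the one in [BK]. One lemma there bounds $Q_th$ pointwise. A second bounds $\|Q_t\mathbf 1_{\{|x|\ge r\}}\|_\infty$ by splitting it into four integrals, which are estimated separately. The two are combined by duality.

### What is new

**Theorem 1.** *Assume (A) and (B). For every admissible $K$ and every $\kappa>0$ there is $C$ such that*
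$$\int_{\{|Q_th|\ge\kappa\}}|Q_th|\;w\big(\alpha(|Q_th|)\big)\,d\mu\le C\qquad\text{whenever }\|h\|_{L^1(\mu)}=1. \tag{5}$$
*In particular, (4) holds.*

This contains [BK, Theorem 1.1] with the same $K$ and $\kappa$, and upgrades it from weak type to strong type. The proof, in Section 2, replaces both lemmas and the duality step by a single kernel estimate. No integral is split into regions.

Section 2 is a complete proof for a reader who accepts (1)–(3), as [BK] does. However, the published proofs of (2) and (3) are substantial: they use iterated path decompositions and boundary Harnack estimates. To show that no difficulty is hidden in these citations, we prove the inputs directly in Section 3. Put
$$k_-=\liminf_{|x|\to\infty}\frac{V(x)}{g(x)}\ge\frac1{C_2},\qquad k_+=\limsup_{|x|\to\infty}\frac{V(x)}{g(x)}.$$

**Theorem 2.** *Assume (A). Then (1) and (2) hold, and every $K\in(0,k_-)$ is admissible.*

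The new points in Theorem 2 are the proof and the range of $K$. Improving $K$ is suggested as future work in [BK, §1.4]. The next result limits any further improvement.

**Proposition 3.** *Assume (A) and (B). If $K>k_+$, then (4) fails for every choice of $\kappa$ and $C$.*

Thus, when $V/g\to1$, as in all the examples of [BK], estimate (4) holds for $K<1$ and fails for $K>1$. The value available in [BK] is at most $1/4$. We do not decide the endpoint $K=1$.

## 2. Proof of Theorem 1

Put $G=e^{Ktg}$. For large $r$,
$$-\log(FG)=|\log f|\,\Big(1-\frac{Kt\,g}{|\log f|}\Big),$$
which by (B) is a product of two positive increasing functions. So $FG$ is eventually decreasing. Being also positive and continuous, it is bounded and satisfies $(FG)(x)\lesssim(FG)(z)$ for $|x|\ge|z|$. For $|x|\le|z|$ we have $G(x)\le G(z)$. Hence
$$\frac{F(x)G(x)}{G(z)}\lesssim F(x)+F(z)\qquad\text{for all }x,z. \tag{6}$$

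Let $b_y(z)=F(z)F(z-y)/F(y)$. By (1), the functions $b_y$ are bounded in both $L^1(dx)$ and the supremum norm, uniformly in $y$. Multiply (3) by $F(x)^2G(x)$, and apply (6) and then $F*F\lesssim F$:
$$\begin{aligned}F(x)^2G(x)\,q_t(x,y)&\lesssim F(x)+\frac1{F(y)}\int\big(F(x)+F(z)\big)F(x-z)F(z-y)\,dz\\&\lesssim F(x)+b_y(x)+(F*b_y)(x).\end{aligned} \tag{7}$$
As a function of $x$, the right side is bounded in the same two norms, uniformly in $y$. Integrate (7) against the probability measure $|h(y)|\,\mu(dy)$. For $v=|Q_th|$ this gives
$$\sup F^2Gv\le M,\qquad\int F^2Gv\,dx\le M, \tag{8}$$
with $M$ independent of $h$.

The first bound in (8) implies $w(\alpha(v(x)))\lesssim w(x)$ wherever $v(x)\ge\kappa$. Indeed, if $G(x)>M/\kappa$, then $F(x)^2<\kappa/v(x)\le1$, so $\alpha(v(x))<|x|$. The remaining $x$ lie in a fixed ball. There $v\le M/F^2\lesssim1$, while $w\ge g(0)^2>0$.

By (2) we have $w\,d\mu\lesssim F^2G\,dx$. The second bound in (8) now gives
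$$\int_{\{v\ge\kappa\}}v\,w(\alpha(v))\,d\mu\lesssim\int v\,w\,d\mu\lesssim\int F^2Gv\,dx\le M.$$
This is (5). Since $u\mapsto u\,w(\alpha(u))$ is increasing, Markov's inequality gives (4). ∎

*Credit.* The eventual monotonicity of $FG$, and the use of a pointwise bound to locate the level sets of $Q_th$, come from [BK]. The simplification is to put the weight on the kernel and use the global inequality (6). Both bounds in (8) then follow at once.

## 3. Proof of Theorem 2

Adding a constant to $V$ changes none of $\varphi_0$, $q_t$, $k_\pm$. We may therefore assume $V\ge1$, and then $V\asymp g$ on all of $\mathbb R^d$.

We use the following standard facts.

- For $\psi\ge0$, the Feynman–Kac formula reads
$$U_s\psi(x)=\mathbb E\big[e^{-\int_0^sV(x+X_r)\,dr}\,\psi(x+X_s)\big].$$
The kernels $u_s$ are continuous and symmetric, and $u_s(x,y)\le p_s(x-y)$. The function $\varphi_0$ is bounded, continuous and strictly positive. See [DC], or the summary in [KS, §2].
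- If $Y$ is a Lévy process with bounded jumps, then $\mathbb E\exp(c\sup_{s\le t}|Y_s|)<\infty$ for every $c>0$ [Sa, Theorems 25.3 and 25.18].

The two main devices are classical. One is conditioning on the first large jump. The other is Jensen's inequality in the time variable, as in Symanzik's bound for the partition function [Sy].

### Step 1. The profiles

Call $\psi>0$ *moderate* if there are $C,c$ such that $\psi(x+y)\le Ce^{c|y|}\psi(x)$ for all $x,y$. By (A3) and iteration, $g$ is moderate, and hence so is $V$.

Let $r\ge2$ and $|x|=r+1$. Restrict the integral in (A1) to the open ball of radius $1/2$ about $3x/(2|x|)$. There $1<|y|<2$ and $1<|x-y|<r$, so $f(r)\lesssim f(r+1)$. Thus $F(r)\lesssim F(r+1)$ for all $r\ge0$, and $F$ is moderate too.

The function $F$ is integrable because $\nu$ is integrable at infinity. For $|x|<1$ we have $F*F(x)\le\|F\|_1\lesssim F(x)$. For $|x|\ge1$, the unit balls about $0$ and $x$ contribute $\lesssim F(x)$ to $F*F(x)$, because $F$ is moderate. The rest is bounded by (A1). Finally,
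$$F(z)F(z-y)\lesssim\int_{B(z,1)}F(\zeta)F(\zeta-y)\,d\zeta\le F*F(y)\lesssim F(y).$$
This proves (1).

### Step 2. The semigroup gains a factor $1/V$

Write $F_z=F(\cdot-z)$. Decompose $X=Y+Z$ into independent Lévy processes. Here $Y$ has bounded jumps, and $Z$ is compound Poisson with Lévy density $j=\nu\mathbf 1_{\{|x|>1\}}\lesssim F$.

Since $F$ and $V$ are moderate, there is a random variable $N=C\exp(c\sup_{s\le t}|Y_s|)\ge1$ such that
$$N^{-1}\le\frac{F(x+Y_s)}{F(x)}\le N,\qquad N^{-1}\le\frac{V(x+Y_s)}{V(x)}\le N\qquad(x\in\mathbb R^d,\ s\le t). \tag{9}$$
It satisfies $\mathbb EN^2<\infty$.

By (1), $j^{*n}*F\le C^nF$ for some constant $C$. Hence, uniformly in $z$ and $s\in[0,t]$,
$$U_sF_z\le P_sF_z\le\mathbb E[N]\sum_{n\ge0}\frac{s^n}{n!}\,j^{*n}*F_z\lesssim F_z. \tag{10}$$

Conditioning on the first jump of $Z$ gives, for $\psi\ge0$,
$$U_a\psi=S_a\psi+\int_0^aS_s\big(j*U_{a-s}\psi\big)\,ds, \tag{11}$$
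where
$$S_s\psi(x)=e^{-s\|j\|_1}\,\mathbb E\big[e^{-\int_0^sV(x+Y_r)\,dr}\,\psi(x+Y_s)\big].$$

Fix $a\in(0,t]$. For $s\le a$, (10) and (1) give $j*U_{a-s}F_z\lesssim F_z$, while (9) gives $S_sF_z\le F_z\,\mathbb E[Ne^{-sV/N}]$. Using $e^{-\xi}\le1/\xi$ for $\xi>0$, we obtain
$$U_aF_z\lesssim F_z\,\mathbb E\Big[Ne^{-aV/N}+\int_0^aNe^{-sV/N}ds\Big]\le\Big(\frac1a+1\Big)\mathbb E[N^2]\,\frac{F_z}V. \tag{12}$$

### Step 3. The ground state

*Upper bound.* Take $a=t$ in (12). Setting $z=0$ gives $U_tF\lesssim F/V$, and integrating over $z$ gives $U_t1\lesssim1/V$.

For $\delta>0$ let $m_\delta=\sup\varphi_0/(F+\delta)$, which is finite and positive. Then
$$\varphi_0=e^{\lambda_0t}U_t\varphi_0\le D\,m_\delta\,\frac{F+\delta}V,$$
with $D$ independent of $\delta$. So $\varphi_0/(F+\delta)\le m_\delta/2$ outside the bounded set $\{V\le2D\}$. It follows that $m_\delta\le\sup_{\{V\le2D\}}\varphi_0/F$, a finite bound independent of $\delta$. Letting $\delta\to0$ in the display gives $\varphi_0\lesssim F/V$.

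*Lower bound.* The set $B(0,2)\setminus\overline{B(x,1)}$ has volume bounded below uniformly in $x$. For $y$ in this set, $\varphi_0(y)\gtrsim1$ and $j(x-y)\gtrsim F(x-y)\gtrsim F(x)$. Hence $j*\varphi_0\gtrsim F$.

Apply (11) with $\psi=\varphi_0$ and $a=t$. Using $U_s\varphi_0=e^{-\lambda_0s}\varphi_0$, then (9), then $NV\ge1$, we get
$$\varphi_0\gtrsim\int_0^tS_sF\,ds\gtrsim F\;\mathbb E\int_0^tN^{-1}e^{-sNV}ds\ge(1-e^{-t})\,\mathbb E[N^{-2}]\,\frac FV.$$
Since $V\asymp g$, this proves (2).

### Step 4. The kernel

Let $0<K<k_-$. Choose $\tau<t$ with $\tau k_->Kt$, so that $e^{-\tau V}\lesssim e^{-Ktg}$. Put $a=(t-\tau)/4$.

By (A2), $u_a(\cdot,z)\le p_a(\cdot-z)\lesssim F_z$. Therefore (12) and (2) give
$$u_{2a}(x,z)=U_a[u_a(\cdot,z)](x)\lesssim\frac{F_x(z)}{V(x)}\lesssim\frac{\varphi_0(x)}{F(x)}\,F_x(z).$$
Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(dx)$. Since $u_t(x,y)=\langle u_{2a}(x,\cdot),U_\tau u_{2a}(y,\cdot)\rangle$, it follows that
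$$q_t(x,y)\lesssim\frac{\langle F_x,U_\tau F_y\rangle}{F(x)F(y)}.$$

By Jensen's inequality,
$$e^{-\int_0^\tau V(z+X_s)\,ds}\le\frac1\tau\int_0^\tau e^{-\tau V(z+X_s)}\,ds.$$
Insert this in the Feynman–Kac formula. The Markov property, the symmetry of $P_s$ and (10) yield
$$\langle F_x,U_\tau F_y\rangle\le\frac1\tau\int_0^\tau\big\langle P_sF_x,\;e^{-\tau V}P_{\tau-s}F_y\big\rangle\,ds\lesssim\int F(x-z)F(z-y)\,e^{-Ktg(z)}\,dz.$$
This proves (3). ∎

The estimates of [KS] are also two-sided and uniform for large $t$. We do not reprove those features, which Theorem 1 does not need.

## 4. Sharpness and an example

**Proof of Proposition 3.** Fix $k\in(k_+,K)$, and choose $R$ with $\mathbb P(\sup_{s\le t}|X_s|<R)\ge1/2$. For large $r$, take $y$ with $|y|=r-2R$, and put $B=B(y,2R)$ and $h=\mathbf 1_B/\mu(B)$.

On $B$ we have $V\le kg(r)$. We also have $\varphi_0\asymp f(r)/g(r)$ there, by (2) and Step 1. In the Feynman–Kac formula, keep only the paths that stay in $B$. For some $c>0$ independent of $r$, this gives
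$$Q_th>u:=c\,\frac{g(r)^2}{f(r)^2}\,e^{-ktg(r)}\quad\text{on }B(y,R).$$
Hence $u\,\mu(Q_th>u)\gtrsim e^{-ktg(r)}$.

By (B), $\log u\sim2|\log f(r)|$ as $r\to\infty$. So $u\to\infty$ and $|\log f(\alpha(u))|\sim|\log f(r)|$. Consequently $g(\alpha(u))\ge(1-o(1))g(r)$. This follows from the monotonicity of $g$ when $\alpha(u)\ge r$, and from that of $g/|\log f|$ when $\alpha(u)<r$. Therefore
$$u\,w(\alpha(u))\,\mu(Q_th>u)\gtrsim e^{(K-k-o(1))\,tg(r)}\to\infty,$$
and (4) fails. ∎

**Example.** Let $L=-(-\Delta)^\beta$ with $0<\beta<1$, and let $V(x)=g(x)=(\log\log|x|)^\theta$ for large $|x|$, where $\theta>0$. Assumptions (A) and (B) hold with $f(r)=r^{-d-2\beta}$, and $g(\alpha(u))\sim(\log\log u)^\theta$. Theorems 1 and 2 give
$$\sup_{\|h\|_{L^1(\mu)}=1}\int|Q_th|\exp\!\Big(c\big[\log\log(e^e+|Q_th|)\big]^\theta\Big)\,d\mu<\infty\qquad\text{for every }0<c<t.$$
In [BK, Example 6.2], the corresponding Orlicz bound requires $c<Kt$ when $\theta>1$ and $c<Kt-1$ when $\theta=1$, with $K\le1/4$. For $\theta<1$, no such bound is obtained there.

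## References

- **[BBBOW]** K. Ball, F. Barthe, W. Bednorz, K. Oleszkiewicz, P. Wolff, *L¹-smoothing for the Ornstein–Uhlenbeck semigroup*, Mathematika 59 (2013), 160–168.
- **[BK]** M. Baraniewicz, K. Kaleta, *Smoothing on L¹ for ground state transformed semigroups in non-local settings*, arXiv:2602.17178 (2026).
- **[DC]** M. Demuth, J. A. van Casteren, *Stochastic Spectral Theory for Selfadjoint Feller Operators*, Birkhäuser, 2000.
- **[EL]** R. Eldan, J. R. Lee, *Regularization under diffusion and anticoncentration of the information content*, Duke Math. J. 167 (2018), 969–993.
- **[KL]** K. Kaleta, J. Lőrinczi, *Pointwise eigenfunction estimates and intrinsic ultracontractivity-type properties of Feynman–Kac semigroups for a class of Lévy processes*, Ann. Probab. 43 (2015), 1350–1398.
- **[KS]** K. Kaleta, R. L. Schilling, *Progressive intrinsic ultracontractivity and heat kernel estimates for non-local Schrödinger operators*, J. Funct. Anal. 279 (2020), 108606.
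- **[L]** J. Lehec, *Regularization in L₁ for the Ornstein–Uhlenbeck semigroup*, Ann. Fac. Sci. Toulouse Math. 25 (2016), 191–204.
- **[Sa]** K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
- **[Sy]** K. Symanzik, *Proof and refinements of an inequality of Feynman*, J. Math. Phys. 6 (1965), 1155–1156.
- **[T]** M. Talagrand, *A conjecture on convolution operators, and a non-Dunford–Pettis operator on L¹*, Israel J. Math. 68 (1989), 82–88.
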